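\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\medbreak\noindent{\bf Proof.} }{\hfill\rule{2mm}{2mm}\medbreak}
\newenvironment{remark}{\medbreak\noindent{\bf Remark.} }{\medbreak}
\newcommand{\ex}{\medbreak\noindent{\bf Example. }}

\begin{document}

\title{Twistor spaces for isomonodromic deformations with arbitrary singularities}
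\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Woodhouse obtained the isomonodromic deformations of a generic linear system with special linear gauge group by moving a curve in a twistor space, provided that a cohomological obstruction vanishes. Here the genericity hypothesis and the obstruction are both removed. Every meromorphic connection on a principal $G$-bundle over a compact Riemann surface, for any connected linear algebraic group $G$ of dimension at least two, comes from an unobstructed curve in a twistor space, and the deformations of the curve give the isomonodromic deformations of the connection. The singularities may be ramified or resonant, and coincident eigenvalues are allowed to separate.
\end{abstract}

\subsection*{Introduction}

The equations of Painlev\'e and Schlesinger describe ways of deforming a linear differential equation without changing its monodromy. Jimbo, Miwa, and Ueno (1981) extended the classical theory to irregular singularities at which the leading coefficient has distinct eigenvalues. Its scope has since been widened to other structure groups (Boalch 2002, Biswas {\em et al} 2016), to repeated eigenvalues (Boalch 2014), to ramified singularities (Boalch and Yamakawa 2015, Inaba 2021, Dou\c{c}ot {\em et al} 2025), and to deformations in which eigenvalues coalesce (Cotti {\em et al} 2019, Sabbah 2021).

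The twistor description of these deformations has not been widened in the same way. It begins with an observation of Hitchin (1995a). Suppose that a Lie algebra $\fg$ acts on a complex manifold $\cZ$ of the same dimension, freely outside a hypersurface. The inverse of the action is then a flat meromorphic connection. Each curve in $\cZ$ inherits a linear system, and moving the curve does not change the monodromy.

Woodhouse (2001) proved a converse. He started from a system on a compact Riemann surface $X$, with special linear gauge group and trivial bundle, and assumed it to be {\em generic}: the leading coefficient at each pole has distinct eigenvalues, and at a simple pole no two differ by an integer. He constructed a `full' twistor space $\cZ\supset X$, unique near $X$. He then showed that the isomonodromic deformations of the system come from deformations of $X$ in $\cZ$, under a cohomological hypothesis which ensures that $H^1(X,N)=0$ for the normal bundle $N$. The existence statements in the sequel (Woodhouse 2003) also assume distinct eigenvalues, and I know of no more general result.

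These hypotheses cannot simply be dropped. We shall see that the simplest ramified singularity has no full twistor space. Moreover, in positive genus an isomonodromic deformation usually destroys the triviality of the bundle, whereas every curve in $\cZ$ carries a system on the trivial bundle.

In this paper, I shall deal with both difficulties. Let $G$ be any connected complex linear algebraic group of dimension at least two. Let $\nabla$ be any meromorphic connection on any holomorphic principal $G$-bundle $P\to X$. A meromorphic section $\sigma$ of $P$, or {\em frame}, turns $\nabla$ into a linear system, at the cost of some apparent singularities. The results are as follows.
\begin{quote}
(a) For every frame in general position (every `regular' frame), the system has a {\em universal} twistor space, which is unique near $X$ (Propositions \ref{exist} and \ref{unique}). In the case treated by Woodhouse, it is his full twistor space.

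(b) The deformations of $X$ in this space correspond bijectively to the strict isomonodromic deformations of $(P,\nabla,\sigma)$. No cohomological hypothesis is needed (Proposition \ref{bij}).

(c) The frame can always be chosen so that $H^1(X,N)=0$ and so that the resulting smooth family of curves induces every strict isomonodromic deformation of $(P,\nabla)$, including those that change the bundle (Propositions \ref{frames} and \ref{main}).
\end{quote}
`Strict' means that the formal gauge transformations relating the members of the family have no poles, as is always so in the theory of Jimbo, Miwa, and Ueno. Every isomonodromic deformation can be made strict by a meromorphic gauge transformation. The meaning of `isomonodromic' is fixed in Definition \ref{isodef}. It covers the admissible deformations of Boalch (2014) and their ramified versions, and it also allows equal exponential factors to separate. It does not allow an increase in the order of the irregular type, or in the order of the difference of two distinct exponential factors.

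As in Woodhouse's paper, $\cZ$ is a space of leaves of a horizontal foliation. The main new point is that a suitable foliation extends across the poles without singularities, whatever their formal type (Lemma \ref{free}). The obstruction is removed by letting the frame cross the boundary of an equivariant compactification of $G$. This step combines three ideas from elsewhere: the use of such compactifications by Hitchin (1995b), the description of bundles by apparent singularities, or Tyurin parameters (Krichever 2002, Hurtubise 2008), and the free curves of Koll\'ar {\em et al} (1992). The results are local in the deformation parameters, and I shall not consider the symplectic side of the problem.

The formal and asymptotic theory that is needed is collected in an appendix.

\subsection*{Twistor spaces}

Throughout, $G\subset{\rm GL}(\nu,\C)$ has dimension $n\geq2$ and Lie algebra $\fg$, and $X$ is compact and connected, of genus $g$. We write $\vartheta$ for the connection form on the total space of a bundle, and
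$$
\omega^k=k^{-1}\omega k+k^{-1}\rd k
$$
for the gauge action. A form $\omega$ is {\em flat} if $\rd\omega+\omega\wedge\omega=0$. The parameter space $T$ of a deformation is the germ of a complex manifold at a point $t=0$, with local ring $\cO_T$. Neighbourhoods will be shrunk without comment.

\begin{definition}[Woodhouse 2001]
Let $\cZ$ be an $n$-dimensional complex manifold containing $X$, on which $\fg$ acts by holomorphic vector fields. It is a {\em twistor space} if the resulting map $\phi:\fg\otimes\cO\to T\cZ$ is invertible at some point of $X$.
\end{definition}
We put $S=\{\det\phi=0\}$ and $\theta=\phi^{-1}$. Then $\theta$ is a flat meromorphic $\fg$-valued 1-form, holomorphic outside $S$.

\begin{lemma}\label{rigid}
Let $f_1,f_2$ be holomorphic maps from a connected manifold to $\cZ$, with $f_1(y)=f_2(y)\notin S$ for some $y$. If $f_1^*\theta=f_2^*\theta$, then $f_1=f_2$.
\end{lemma}
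\begin{proof}
Near $f_1(y)$, we can identify $\cZ$ with an open set in $G$ and $\theta$ with the Maurer--Cartan form. Then $f_1f_2^{-1}$ is constant near $y$, and hence equal to $1$ there. Now use analytic continuation.
\end{proof}

\subsubsection*{Frames}

Fix a smooth projective variety $\ov G$ which contains $G$ as a dense open subset, and to which the left and right actions of $G$ extend. One is obtained by resolving equivariantly the closure of $G$ in the projective completion of the space of matrices (Koll\'ar 2007). Since $G$ is affine, the {\em boundary} $\ov G\setminus G$ is a hypersurface. Put
$$
\ov P=P\times_G\ov G\supset P\, .
$$
The right action of $G$ extends to $\ov P$. Away from the poles, $\ov P$ has local horizontal trivializations, in which $\vartheta$ is the Maurer--Cartan form, regarded as a rational form on $\ov G$.

\begin{definition}
A {\em frame} is a holomorphic section $\sigma$ of $\ov P$ that is not contained in the boundary and that lies in $P$ at each pole of $\nabla$. It is {\em regular} if it meets the boundary only transversally and at smooth points, and if it is nowhere horizontal away from the poles.
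\end{definition}
A frame gives a linear system $\rd y+(\sigma^*\vartheta)y=0$, with apparent singularities where $\sigma$ meets the boundary. A {\em twistor space for} $(P,\nabla,\sigma)$ is one in which $\theta\vert_X=\sigma^*\vartheta$. We denote by $V_\sigma$ the pull-back by $\sigma$ of the vertical tangent bundle of $\ov P$.

\ex Let $P$ be trivial, with $\nabla=\rd+\alpha$. The constant frame is regular exactly when $\alpha$ has no zeros. This is the setting of Woodhouse's paper, where the absence of zeros is shown to be necessary for the existence of a twistor space.

\subsubsection*{Models and deformations}

Let $z$ be a coordinate centred at a pole $a$, and let $\alpha=A\,\rd z$ be the connection form in a local holomorphic trivialization. A {\em model} at $a$ consists of a root $w=z^{1/m}$, a formal gauge transformation $\hat u\in G(\C((w)))$, an element $\gamma\in G$, and a torus $C\subset G$ normalized by $\gamma$, such that
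\begin{equation}\label{model}
\alpha^{\hat u}=\alpha_0=\rd Q+\Lambda\frac{\rd w}{w},\qquad \hat u(\zeta w)=\hat u(w)\gamma\, .
\end{equation}
Here $\zeta=\re^{2\pi{\rm i}/m}$, the {\em irregular type} $Q$ lies in $w^{-1}\fc[w^{-1}]$, where $\fc$ is the Lie algebra of $C$, and $\Lambda\in\fg$ commutes with $C$. Every pole has a model (see appendix).

Let $r$ be the order of the pole of $Q$ in $w$. For each weight $\beta$ of $C$ on $\fg$ with $\beta(Q)\neq0$, let $r_\beta$ be the order of the pole of $\beta(Q)$. If $Q=0$, put $\fa=0$. Otherwise, let $\fa$ be the set of $q\in\fc((w))$ such that
\begin{equation}\label{adef}
q(\zeta w)=\gamma^{-1}q(w)\gamma,\quad q=O(w^{-r}),\quad \beta(q)=O(w^{-r_\beta})\ \mbox{ if }\beta(Q)\neq0\, .
\end{equation}
These conditions apply to each power of $w$ separately. So $\fa$ is a free $\C[[z]]$-module, with a finite basis $q_1,\ldots,q_p$ of monomials in $w$. We write $\hat q=\hat uq\hat u^{-1}$ and $\hat\fa=\hat u\fa\hat u^{-1}\subset\fg((z))$. Since $q$ commutes with $\alpha_0$,
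$$
\rd_\alpha\hat q=\rd\hat q+[\alpha,\hat q]=\hat u\,(\rd q)\,\hat u^{-1}\, .
$$
From now on, a model is fixed at each pole.

\begin{definition}\label{isodef}
Let $\cX\to T$ be a deformation of $X$, with a section through each pole of $\nabla$. Suppose that $(P,\nabla)$ is extended to a bundle on $\cX$ with a flat meromorphic connection, holomorphic away from the sections. The deformation is {\em isomonodromic} if at each pole one can extend the trivialization, and extend $z$ to a function vanishing on the section, so that the connection form $\omega$ satisfies
\begin{equation}\label{iso}
\omega^k=\alpha+\rd_\alpha\hat q,\qquad q=\sum s_iq_i\, ,
\end{equation}
where $s_i\in\cO_T[[z]]$ and $k\in G(\cO_T((z)))$, with $s_i=0$ and $k=1$ at $t=0$. It is {\em strict} if $k$ can be taken in $G(\cO_T[[z]])$. It is {\em framed} if an extension $\sigma_T$ of $\sigma$ over $\cX$ is also given.
\end{definition}
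In (\ref{iso}), $\rd$ acts on both $z$ and $t$. The equation says that $\omega$ has the formal normal form $\rd(Q+q)+\Lambda\,\rd w/w$. The appendix explains why this is the usual requirement that the Stokes data should be constant. The definition also makes sense for the germ of $(P,\nabla,\sigma)$ at a point of $X$; if the point is not a pole, then only flatness is required.

There is a canonical choice for $C$, namely the largest central torus in the connected centralizer of $Q$. With it, $\hat\fa$ depends only on $\nabla$, and the $Q+q$ are the admissible deformations of $Q$ (Boalch 2014, Dou\c{c}ot {\em et al} 2025) of order at most $r$. A larger torus can have nonzero weights with $\beta(Q)=0$. Equal eigenvalues of $Q$ may then separate, as they do in Poincar\'e rank one in the work of Cotti {\em et al} (2019) and Sabbah (2021). Everything below holds for any choice.

\subsubsection*{Universal twistor spaces}

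At a pole of $\alpha$ of order $j$, let $W$ be the space of $\fg$-valued meromorphic germs $\Omega$ such that $\Omega$ and $\nabla\Omega=\p_z\Omega+[A,\Omega]$ are both $O(z^{-j})$. Woodhouse works with twistor spaces in which $S$ is smooth and transversal to $X$, and the nearby curves also have poles of order $j$. He calls such a space {\em full} if $W\subset\theta(T\cZ)\vert_X$. This condition cannot be met in general.

\ex Let $e,h,f$ be the standard basis of ${\rm sl}(2,\C)$, and take $A=z^{-2}e+z^{-1}f$. Then $A\notin W$, but $W$ contains $e/z$ and $\Omega=A-h/z$, because
$$
\nabla(e/z)=-z^{-2}(e+h),\qquad \nabla\Omega=z^{-2}(h-3f)\, .
$$
Suppose that there is a full twistor space. Let $W'$ consist of the $\theta(Y)\vert_X$ with $Y$ tangent to $S$. It contains the holomorphic germs, since $S$ is invariant. Moving a disc in $X$ along $Y$ changes $A$ at the rate $\nabla(\theta(Y))$, so $W'\subset W$. Also $W'$ has codimension one in $\theta(T\cZ)\vert_X$, which contains both $W$ and $A$. Hence $W'=W$.

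We can therefore move the disc in the direction of $\Omega$. The leading coefficient becomes $e+t(h-3f)+O(t^2)$, which has distinct eigenvalues for small $t\neq0$. On the new disc, $W$ has dimension one modulo holomorphic germs (Woodhouse 2001, Lemma 1). But the corresponding dimension for $W'$ is at least two on the original disc, and it does not change, since it is one less than the order of $\det\phi$ along $S$. This is a contradiction.
\medbreak

We replace fullness by the following property.

\begin{definition}\label{univ}
A twistor space for $(P,\nabla,\sigma)$ is {\em universal} if, for every $x\in X$ and every $T$, the following sets of germs of 1-forms at $(x,0)\in X\times T$ coincide:
\begin{quote}
(i) the forms $f^*\theta$, where $f$ is a germ of a holomorphic map into $\cZ$ that extends the inclusion of $X$;

(ii) the forms $\sigma_T^*\vartheta$ given by framed strict isomonodromic deformations of the germ of $(P,\nabla,\sigma)$ at $x$.
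\end{quote}
\end{definition}

\subsubsection*{The singular hypersurface}

We first work at a single pole, on a small disc $D$. Let $B$ be a small polydisc with coordinates $s_1,\ldots,s_p$, and put $q_s=\sum s_iq_i$.

\begin{lemma}\label{family}
There is a flat meromorphic form $\Theta$ on $D\times B$, holomorphic for $z\neq0$, such that
\begin{equation}\label{Theta}
\Theta^{k_B}=\alpha+\rd_\alpha\hat q_s
\end{equation}
for some $k_B\in G(\cO_B[[z]])$ equal to $1$ at $s=0$. One can arrange that $k_B-1$ vanishes to any given order in $z$.
\end{lemma}
The proof is in the appendix. We take the order so large that $\Theta$ and $\alpha+\rd_\alpha\hat q_s$ have the same polar part. The next lemma shows that every deformation is induced from $\Theta$, provided that $s$ is allowed to depend on $z$.

\begin{lemma}\label{pull}
Let $\omega$ be the connection form of an isomonodromic deformation, as in (\ref{iso}). Then
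\begin{equation}\label{pulleq}
\omega=(\psi^*\Theta)^v,\qquad \psi(z,t)=(z,s(z,t))\, ,
\end{equation}
where $s$ is holomorphic, $v$ is a meromorphic gauge transformation, holomorphic and $G$-valued for $z\neq0$, and $s=0$, $v=1$ at $t=0$. In the strict case, $v$ is holomorphic. Conversely, every form (\ref{pulleq}) with $v$ holomorphic is a strict isomonodromic deformation.
\end{lemma}
\begin{proof}
The converse follows by pulling back (\ref{Theta}) and taking $k=v^{-1}\psi^*k_B$.

Given (\ref{iso}), write $q=q'+q''$, where $q'$ is obtained by truncating the $s_i$ at a high power of $z$. Then $\exp(-\hat q'')=1+O(z)$, and this gauge transformation takes $\alpha+\rd_\alpha\hat q$ to $\alpha+\rd_\alpha\hat q'$. After absorbing it into $k$, we may assume that the $s_i$ are polynomials in $z$. They then define $\psi$, and (\ref{pulleq}) holds with the formal series $v=(\psi^*k_B)k^{-1}$.

It remains to show that $v$ converges. The $t$-components of (\ref{pulleq}) give
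$$
\frac{\p v}{\p t_j}=v\,\omega(\p/\p t_j)-(\psi^*\Theta)(\p/\p t_j)\,v,\qquad v\vert_{t=0}=1\, .
$$
Both connections are flat. So parallel transport in the $t$-directions gives a holomorphic solution $v':(D\setminus\{0\})\times T\to G$ of these equations, with $T$ a fixed polydisc. The equations determine the Taylor coefficients in $t$ recursively, and so those of $v$ and $v'$ agree. Therefore $v$ is the Laurent series of $v'$ in $z$. It follows that $v'$ is meromorphic, and holomorphic in the strict case.
\end{proof}

Now put
\begin{equation}\label{ell}
L=\fg[[z]]+\hat\fa+\C[[z]]\,zA,\qquad \ell_a=\dim L/\fg[[z]]\, .
\end{equation}
Let $\cE$ be the $\cO$-module of meromorphic $\fg$-valued functions on $D\times B$ generated by the constants, by $\Theta(\p_z)$, and by the $\Theta(\p/\p s_i)$.

\begin{lemma}\label{free}
Near the origin, $\cE$ is free of rank $n$, with $\Theta(\p_z)$ as a member of a basis. The determinant of the inclusion $\fg\otimes\cO\subset\cE$ is $z^{1+\ell_a}$ times a unit.
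\end{lemma}
\begin{proof}
We first show that $A\notin L$. If $A\in L$, then, on dividing by a unit of $\C[[z]]$, we find that $A-\hat q\in\fg[[z]]$ for some $q\in\fa$. When $Q=0$ this is impossible, because $\fa=0$ and $a$ is a pole.

Suppose that $Q\neq0$. The form $\alpha-\hat q\,\rd z$ has no pole, so it has an invertible formal solution. On multiplying this by $\hat u^{-1}$, we obtain an invertible matrix $y$ over $\C((w))$ such that
$$
w\p_wy+(w\p_wQ+\Lambda-mzq)\,y=0\, .
$$
The matrix in brackets preserves the weight spaces of $C$ in $\C^\nu$. Choose one on which the leading coefficient of $Q$ is nonzero. Since $zq=O(w^{m-r})$ and $r\geq1$, the matrix acts there as $cw^{-r}+O(w^{1-r})$, with $c$ a nonzero scalar. But $w\p_w$ does not lower the order of a Laurent series. So the component of $y$ in this weight space vanishes, which contradicts invertibility. Thus $A\notin L$.

Since $L$ contains $\fg[[z]]$ with finite codimension, it has a basis over $\C[[z]]$ consisting of $n$ Laurent polynomials. Let $\cL$ be the free $\cO$-module on $D\times B$ with this basis. Each $q_i$ is a monomial, so $z\p_zq_i=c_iq_i$ with $c_i$ constant. Hence, modulo series with no polar part,
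$$
\Theta(\p/\p s_i)\equiv\hat q_i,\qquad z\Theta(\p_z)\equiv zA+\sum c_is_i\hat q_i\, .
$$
It follows that $\cL$ is generated by the constants, by $z\Theta(\p_z)$, and by the $\Theta(\p/\p s_i)$.

The value of $z\Theta(\p_z)$ in the fibre $L/zL$ of $\cL$ at the origin is the class of $zA$. This is nonzero because $A\notin L$. So $z\Theta(\p_z)$ belongs to a local basis of $\cL$, and we obtain a basis of $\cE$ by dividing this one element by $z$. The determinant of $\fg\otimes\cO\subset\cL$ is $z^{\ell_a}$ times a unit, and the last statement follows.
\end{proof}

\subsubsection*{Existence and uniqueness}

\begin{proposition}\label{exist}
If $\sigma$ is a regular frame, then $(P,\nabla,\sigma)$ has a universal twistor space. The hypersurface $S$ is smooth and transversal to $X$, and there is an exact sequence
\begin{equation}\label{seq}
0\to V_\sigma\to T\cZ\vert_X\to{\cal R}\to0\, ,
\end{equation}
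where ${\cal R}$ is supported at the poles of $\nabla$ and has length $1+\ell_a$ at $a$.
\end{proposition}
\begin{proof}
At each pole $a$, trivialize $P$ by $\sigma$ and take the form $\Theta$ on $D_a\times B_a$ given by Lemma \ref{family}. Let $B$ now denote the product of the $B_a$. Over $(D_a\setminus\{a\})\times B$, we have two flat connections, $\rd+\Theta$ and the pull-back of $\nabla$. They agree at $s=0$, and so they are identified by parallel transport along $B$. By gluing, we obtain a bundle ${\cal P}\to X\times B$ with a flat meromorphic connection, which restricts to $(P,\nabla)$ at $s=0$.

Let $M$ be the manifold obtained from ${\cal P}\times_G\ov G$ by deleting the part of the boundary that lies over the poles. The group $G$ acts on $M$ on the right, and we embed $X$ in $M$ by $\sigma$, at $s=0$. We claim that the sheaf $\vartheta(TM)$ of meromorphic $\fg$-valued functions is locally free of rank $n$.
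\begin{quote}
(i) Away from the poles, take a horizontal trivialization. Then $\vartheta$ is pulled back from $\ov G$, and $\vartheta(TM)$ is isomorphic to the pull-back of $T\ov G$.

(ii) Near a pole, $M=D_a\times B\times G$ and $\vartheta=h^{-1}\Theta h+h^{-1}\rd h$, with $h\in G$. So $\vartheta(TM)=h^{-1}\cE h$, which is free by Lemma \ref{free}.
\end{quote}
The kernel $F$ of $\vartheta:TM\to\vartheta(TM)$ is therefore a holomorphic subbundle of corank $n$. It is $G$-invariant. By flatness it is involutive on a dense open set, and hence everywhere. It is nowhere tangent to $X$: in case (i) because $\sigma$ is nowhere horizontal, and at a pole because $\Theta(\p_z)$ is part of a basis of $\cE$.

Choose a smooth complement to $TX\oplus F$ in $TM\vert_X$. Let $\cZ$ be the image of a small disc bundle in the complement under the exponential map of a Riemannian metric. Then $\cZ$ is a real $2n$-dimensional submanifold of $M$, transversal to $F$. The projections onto local leaf spaces give it a holomorphic atlas, in which $X$ is a complex submanifold. Near each point of $X$, projection along $F$ is a holomorphic submersion $\pi:M\to\cZ$ that fixes $X$.

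The generators of the action of $G$ project to holomorphic vector fields on $\cZ$. Under the identifications $\pi^*T\cZ=TM/F=\vartheta(TM)$, the map $\phi$ becomes the inclusion of $\fg\otimes\cO$. So $\cZ$ is a twistor space, with $\pi^*\theta=\vartheta$. In case (i), it is locally $\ov G$, and $S$ is the boundary. In case (ii), $\pi^{-1}(S)=\{z=0\}$ and $\det\phi$ has order $1+\ell_a$. This proves the statement about $S$. It also gives (\ref{seq}), the first map being the projection of vertical vectors into $TM/F$.

We now check universality. At a point that is not a pole, both sets in Definition \ref{univ} consist of the pull-backs of the Maurer--Cartan form by the maps into $\ov G$ that extend $\sigma$, in a horizontal trivialization.

At a pole, take a framed strict deformation and trivialize it by $\sigma_T$. By Lemma \ref{pull}, its form is $\tilde f^*\vartheta$, where
$$
\tilde f=(z,s,v):X\times T\to D_a\times B\times G
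$$
is a holomorphic germ extending the embedding of $X$ (the components of $s$ belonging to the other poles are zero). So the form is $f^*\theta$, with $f=\pi\circ\tilde f$.

Conversely, let $f$ be given. Locally $M$ is the product of $\cZ$ with a leaf, and the embedding of $X$ is the graph of a map from $X$ to the leaf. By extending this map holomorphically to $\cZ$, we obtain a local section of $\pi$, and hence a lift $\tilde f=(z,s,v)$ of $f$ that extends the embedding of $X$. Its first component restricts to the original coordinate on $X$, so $z$ and $t$ are coordinates on $X\times T$. In these coordinates, $f^*\theta=\tilde f^*\vartheta$ has the form (\ref{pulleq}), with $v$ holomorphic. By Lemma \ref{pull}, it is a strict deformation.
\end{proof}

\begin{proposition}\label{unique}
Any two universal twistor spaces for $(P,\nabla,\sigma)$ are related near $X$ by a unique $\fg$-equivariant biholomorphic map that is the identity on $X$.
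\end{proposition}
\begin{proof}
Call them $\cZ$ and $\cZ'$. Near $x\in X$, we can write $\cZ'=X\times T$. By applying Definition \ref{univ} to the identity map of $\cZ'$, we see that $\theta'$ belongs to the set (ii). So $\theta'=f^*\theta$ for some germ $f:\cZ'\to\cZ$ that fixes $X$. There is a similar germ in the opposite direction. Since $X\setminus S$ is dense in $X$, Lemma \ref{rigid} shows that these germs are unique, that they are mutually inverse, and that they patch together along $X$. Finally, a biholomorphic map is equivariant exactly when $f^*\theta=\theta'$.
\end{proof}

\begin{remark}
For a generic system with $G={\rm SL}(\nu,\C)$, we can take $m=1$, $\hat u\in G(\C[[z]])$, and $C$ the diagonal torus. Then $L=\fg[[z]]+z^{-r}\hat u\,\fc[[z]]\,\hat u^{-1}$, and its convergent elements make up $W$ (Woodhouse 2001, Lemma 1). So the universal twistor space of the constant frame is full, and $\ell_a=(\nu-1)r$.
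\end{remark}

\subsection*{Isomonodromic deformations}

\subsubsection*{Twistor curves}

A {\em deformation of $X$ in $\cZ$} over $T$ is a deformation $\cX\to T$ of $X$ together with a holomorphic map $f:\cX\to\cZ$ that extends the inclusion. For small $t$, it embeds the fibre $X_t$.

\begin{proposition}\label{bij}
Let $\cZ$ be the universal twistor space of $(P,\nabla,\sigma)$, with $\sigma$ regular. For every $T$, the equation
$$
f^*\theta=\sigma_T^*\vartheta
$$
gives a bijection, up to isomorphism, between the deformations of $X$ in $\cZ$ and the framed strict isomonodromic deformations of $(P,\nabla,\sigma)$.
\end{proposition}
\begin{proof}
Given a framed strict deformation, universality provides a germ of $f$ at each point of $X$. By Lemma \ref{rigid}, the germs are unique and compatible. They therefore define $f$ on a neighbourhood of $X$, which is the whole of $\cX$ once $T$ has been shrunk.

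Conversely, suppose that $f$ is given. Near each of the finitely many points of $X\cap S$, universality provides a framed strict deformation with form $f^*\theta$. Elsewhere, we take the trivial bundle, with the constant frame and the connection $\rd+f^*\theta$. On the overlaps, which are products of annuli with $T$, the frames lie in the principal bundles. We glue by identifying them.

Finally, suppose that two framed deformations have the same form. Where both frames lie in the principal bundles, and in particular near the poles, there is a unique bundle isomorphism that matches the frames. It preserves the connections. Near any other point, it is therefore constant in horizontal trivializations, since the complement of a hypersurface in a polydisc is connected. So it extends to the whole of $\cX$.
\end{proof}

In particular, for any system $\rd y+\alpha y=0$ in which $\alpha$ has no zeros, the curves near $X$ give exactly the strict isomonodromic deformations on the trivial bundle. There may, however, be very few of these.

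\ex Let $X$ have genus two, and let $\alpha$ be an irreducible holomorphic ${\rm sl}(2,\C)$-valued 1-form. Then $\alpha=A_1\omega_1+A_2\omega_2$, where the $\omega_i$ are a basis of abelian differentials and the $A_i$ are linearly independent, so $\alpha$ has no zeros. Calsamiglia {\em et al} (2019) proved that the monodromy map is a local isomorphism on the space of such pairs $(X,\alpha)$, taken modulo conjugation. So in the twistor space of the constant frame, every nearby curve carries the same system, up to conjugacy. None of the three isomonodromic deformations that change the complex structure of $X$ is visible.

\subsubsection*{Removing the obstruction}

The remedy is to change the frame. We use two theorems of Kodaira on a compact submanifold whose normal bundle $N$ has $H^1(N)=0$. First, the submanifold belongs to a smooth family, with tangent space $H^0(N)$, from which every other family is locally induced (Kodaira 1962). Second, it extends to a holomorphic family of submanifolds in every deformation of the ambient manifold (Kodaira 1963).

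\begin{proposition}\label{frames}
Every pair $(P,\nabla)$ has a regular frame such that $H^1(X,V_\sigma)=0$.
\end{proposition}
\begin{proof}
The bundle $P$ is algebraic (Serre 1958), and since $G$ is connected, it is trivial over a nonempty Zariski open subset of $X$ (Steinberg 1965). Also $G$ is a rational variety. So there is a birational map $\Psi$ from $X\times(\CP_1)^n$ to $\ov P$ that commutes with the projections onto $X$. It is holomorphic outside a subvariety $I$ of codimension at least two.

Choose $\lambda:X\to\CP_1$ of degree greater than $g$, and consider the curves
$$
x\mapsto\bigl(x,h_1\lambda(x),\ldots,h_n\lambda(x)\bigr),\qquad h\in{\rm PGL}(2,\C)^n\, .
$$
As a function of $(x,h)$, this is a submersion, so the inverse image of $I$ has codimension at least two. For general $h$, therefore, the curve misses $I$ and meets the open set on which $\Psi$ is an isomorphism. Its image is a section $\sigma$ of $\ov P$. The derivative of $\Psi$ embeds the sum of $n$ copies of $\lambda^*T\CP_1$ in $V_\sigma$, with a torsion quotient. Since $\lambda^*T\CP_1$ has degree at least $2g+2$,
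\begin{equation}\label{van}
H^1(X,V_\sigma)=0,\qquad H^1(X,V_\sigma(-2x))=0\quad\mbox{for all }x\in X\, .
\end{equation}

The nearby sections thus form a manifold $\Sigma$, with tangent spaces $H^0(X,V_\sigma)$. By semicontinuity and the compactness of $X$, we can assume that (\ref{van}) holds throughout $\Sigma$. Then $H^0(X,V_\sigma)$ maps onto $V_\sigma/V_\sigma(-2x)$ for each $x$. Hence the map from $\Sigma\times X$ to the manifold of 1-jets of sections of $\ov P$ is a submersion.

A section is a regular frame provided that it avoids four sets of jets:
\begin{quote}
(i) those based at boundary points over the poles;

(ii) those based at singular points of the boundary;

(iii) those tangent to the boundary at its smooth points;

(iv) the horizontal jets, away from the poles.
\end{quote}
The first three have codimension at least two, and the last has codimension $n\geq2$. Their inverse images in $\Sigma\times X$ therefore have dimension less than $\dim\Sigma$, and project to a set of measure zero in $\Sigma$. Any section outside this set has the required properties.
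\end{proof}

We can now prove the main result.

\begin{proposition}\label{main}
Let $\nabla$ be a meromorphic connection on a principal $G$-bundle $P\to X$, with any choice of models at its poles. Let $\sigma$ be a regular frame such that $H^1(X,V_\sigma)=0$, and let $\cZ$ be the universal twistor space. Then $H^1(X,N)=0$, and the curves near $X$ in $\cZ$ form a smooth family $\cK$, with
\begin{equation}\label{dim}
\dim\cK=\dim H^0(X,V_\sigma)+3g-3+\sum_a(1+\ell_a)\, .
\end{equation}
This family carries a strict isomonodromic deformation of $(P,\nabla)$, with the following properties.
\begin{quote}
(i) Every strict isomonodromic deformation of $(P,\nabla)$ over any $T$ is induced from it by a holomorphic map $T\to\cK$.

(ii) Every isomonodromic deformation is so induced after a meromorphic gauge transformation at the poles, equal to the identity at $t=0$.

(iii) Every deformation of $X$, of the positions of the poles, and of the irregular types $Q$ by elements of $\fa$ occurs in this way.
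\end{quote}
\end{proposition}
\begin{proof}
By (\ref{seq}), $H^1(X,T\cZ\vert_X)=0$. Since $N$ is a quotient of $T\cZ\vert_X$, we also have $H^1(X,N)=0$. Kodaira's first theorem gives $\cK$, of dimension
$$
\chi(N)=\chi(V_\sigma)+\sum_a(1+\ell_a)-\chi(TX)\, ,
$$
which is (\ref{dim}). Proposition \ref{bij} gives the deformation over $\cK$.

(i) A deformation of $(P,\nabla)$ determines a deformation of the compact manifold $\ov P$. The normal bundle of $\sigma(X)$ in $\ov P$ is $V_\sigma$. By Kodaira's second theorem, $\sigma(X)$ extends to a family of curves, and for small $t$ these are sections. So the deformation can be framed. By Proposition \ref{bij}, it then comes from a deformation of $X$ in $\cZ$, and this is induced from $\cK$.

(ii) At each pole, write the connection in the form (\ref{pulleq}), and use $v$ to reglue the bundle across $z=0$. The connection form becomes $\psi^*\Theta$, and nothing changes at $t=0$. The new deformation is strict, so (i) applies.

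(iii) Suppose that we are given $\cX$, the sections, coordinates along them, and holomorphic functions $s_i(z,t)$ vanishing at $t=0$, which specify the irregular types as the polar parts of $Q+\sum s_iq_i$. The complement of the sections in $\cX$ retracts onto the complement of the poles in $X$, so the flat bundle extends over it. Near each section, glue in the connection $\rd+\psi^*\Theta$ by parallel transport along $T$. The result is a strict deformation with the given data, and (i) applies again.
\end{proof}

\ex If $X=\CP_1$, $P$ is trivial, and $\alpha$ has no zeros, then the constant frame already satisfies the hypothesis. So no apparent singularities are needed, whatever the nature of the poles. For a generic ${\rm SL}(\nu,\C)$ system with $k$ poles of Poincar\'e ranks $r_i$, (\ref{dim}) reduces to Woodhouse's count, $\dim G+k-3+(\nu-1)\sum r_i$.

\ex Let $G={\rm SL}(\nu,\C)$ and $z=\eta^\nu$. Let $\varpi$ be the matrix of multiplication by $\eta$ in the basis $1,\eta,\ldots,\eta^{\nu-1}$, and let $\rho$ be the trace-free part of ${\rm diag}(0,1,\ldots,\nu-1)/\nu$. Suppose that, after a gauge transformation in $G(\C[[z]])$,
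$$
\alpha=\bigl(b(\varpi^{-1})+\rho\bigr)\frac{\rd z}{z}\, ,
$$
where $b$ is a polynomial of degree $j$ prime to $\nu$. This singularity is totally ramified. The module $\hat\fa$ is generated by the $\varpi^i$ with $i\geq-j$ and $i$ not divisible by $\nu$, and so $\ell_a=j-\lfloor j/\nu\rfloor$. For a single pole on $\CP_1$ with $\nu=2$ and $j=5$, the constant frame gives $\dim\cK=4$. The parameters are the three constant gauge transformations and the independent variable of the first Painlev\'e equation.

\section*{Appendix}

\subsection*{Formal models}

We use the following theorem (Babbitt and Varadarajan 1983, Fernandez Herrero 2020). For any connected linear algebraic group, a formal connection is gauge equivalent over some $\C((w))$ to $\rd Q+\Lambda\,\rd w/w$. Here $Q$ is a polynomial in $w^{-1}$ without constant term, its coefficients lie in the Lie algebra of a maximal torus, and they commute with $\Lambda$.

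Let $H$ be the connected centralizer of the coefficients of $Q$, and let $C$ be its largest central torus. Then $Q$ takes values in $\fc$, and $\Lambda$ commutes with $C$. To obtain a model, we must find $\gamma$.

Choose a ${\mathbb Q}$-linear projection $\C\to{\mathbb Q}$, and a maximal torus of $H$ whose Lie algebra contains the semisimple part $\Lambda_{\rm s}$ of $\Lambda$. By projecting the components of $\Lambda_{\rm s}$ in a basis of cocharacters, we obtain a rational cocharacter $\mu$. Every weight that vanishes on $\Lambda_{\rm s}$ vanishes on $\mu$, so $\mu$ commutes with $\Lambda$. After passing to a further root of $z$, we can take $\mu$ to be integral, and subtract it from $\Lambda$ by the gauge transformation $w^{-\mu}$. Then no two eigenvalues of $\Lambda$ differ by a nonzero rational number.

Suppose that an invertible Laurent series $k$ transforms one normal form $(Q_1,\Lambda_1)$ into another $(Q_2,\Lambda_2)$. Then
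$$
w\p_wk=k(w\p_wQ_2+\Lambda_2)-(w\p_wQ_1+\Lambda_1)k\, .
$$
Split $k$ into blocks by using the eigenspaces of $Q_1$ and $Q_2$. On comparing orders in $w$, we see that the blocks belonging to unequal eigenvalues vanish. Hence
\begin{equation}\label{inter}
Q_1k=kQ_2,\qquad w\p_wk=k\Lambda_2-\Lambda_1k\, .
\end{equation}
Apply this to $k=\hat u(w)^{-1}\hat u(\zeta w)$, for which $\Lambda_1=\Lambda_2=\Lambda$. The second equation and the condition on the eigenvalues show that $k$ is a constant $\gamma$. The first gives $Q(\zeta w)=\gamma^{-1}Q(w)\gamma$, so $\gamma$ normalizes $H$, and therefore $C$. Thus we have a model.

By (\ref{inter}), $\hat Q=\hat uQ\hat u^{-1}$ does not depend on the reduction. With the present choice of $C$, it determines $\hat\fa$. For $\hat u\,\fc((w))\,\hat u^{-1}$ consists of the semisimple elements in the centre of the centralizer of $\hat Q$, and the bounds in (\ref{adef}) compare the eigenvalues of $\hat q$ and ${\rm ad}\,\hat q$ with those of $\hat Q$ and ${\rm ad}\,\hat Q$. A change of coordinate alters $Q$ by an element of $\fc[[w]]$, which affects neither the centralizer nor the bounds. So $\hat\fa$ depends only on the connection.

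\subsection*{Proof of Lemma \ref{family}}

We follow the method of Malgrange (1983), which is to deform the Stokes cocycle and then to split it. The details are given because the group and the model are arbitrary. If $\fa=0$, there is nothing to prove.

\subsubsection*{The deformed cocycle}

The entries of $\hat u$ satisfy a linear system with meromorphic coefficients in $w$. They are therefore multisummable in all but finitely many directions. The sums are asymptotic to the series on sectors whose openings are bounded below, and summation is a homomorphism of differential algebras that fixes convergent series (Balser {\em et al} 1991, Martinet and Ramis 1991). So we can cover a punctured disc cyclically by sectors $U_j$, each with a branch of $w$ and a holomorphic map $u_j:U_j\to G$, such that
$$
\alpha^{u_j}=\alpha_0,\qquad u_j\sim\hat u\, .
$$
We shrink the sectors so that only consecutive ones meet. We also arrange that the closures of the overlaps contain none of the finitely many rays on which the leading term of a nonzero $\beta(Q)$ is purely imaginary.

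On $U_j\times B$, put
$$
E_j=\exp(u_jq_su_j^{-1}),\qquad \Theta_j=\alpha^{E_j}=\alpha+u_j(\rd q_s)u_j^{-1}\, .
$$
Each $\Theta_j$ is flat and is asymptotic to $\alpha+\rd_\alpha\hat q_s$. By (\ref{adef}), $E_j$ is unchanged when $(w,u_j)$ is replaced by $(\zeta w,u_j\gamma)$. So, when working on any one overlap, we may assume that the two branches of $w$ agree.

Call a function {\em negligible} if it is $O(z^i)$ for every $i$, uniformly in $s$. On the overlap, $u_j^{-1}u_{j+1}=\re^{\xi}$, where $\xi$ is negligible, takes values in $\fg$, and satisfies $\rd\xi+[\alpha_0,\xi]=0$. Its weight components are
$$
\xi_\beta=\re^{-\beta(Q)}w^{-{\rm ad}\,\Lambda}c_\beta\, ,
$$
with $c_\beta$ constant. Since $\xi$ is negligible, $c_\beta\neq0$ implies that $\beta(Q)\neq0$ and that ${\rm Re}\,\beta(Q)\geq\epsilon\vert w\vert^{-r_\beta}$ on the overlap near the origin, for some $\epsilon>0$. By (\ref{adef}), we then have $\vert\beta(q_s)\vert\leq\frac12\epsilon\vert w\vert^{-r_\beta}$ if $B$ is small. Hence
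$$
\xi_s=\re^{-q_s}\xi\,\re^{q_s}=\sum_\beta\re^{-\beta(q_s)}\xi_\beta
$$
is also negligible. Now $\Theta_{j+1}=\Theta_j^{\tau_j}$, where
$$
\tau_j=E_j^{-1}E_{j+1}=u_j\,\re^{\xi_s}\re^{-\xi}\,u_j^{-1}\, .
$$
Since $u_j^{\pm1}$ has polynomial growth, $\tau_j-1$ is negligible. It vanishes at $s=0$.

\subsubsection*{Splitting the cocycle}

On $U_j\cap U_{j+1}$, choose a smooth function $\chi$ of $\arg z$, equal to $1$ near the edge that lies inside $U_j$ and to $0$ near the other edge. Put
$$
h_j=\exp\bigl((\chi-1)\log\tau_j\bigr),\qquad h_{j+1}=\exp(\chi\log\tau_j)
$$
there, and put $h_j=1$ outside the overlaps. The maps $h_j:U_j\times B\to G$ are smooth, and holomorphic in $s$. They satisfy $h_{j+1}=h_j\tau_j$, so the forms $\ov\p h_j\,h_j^{-1}$ agree on the overlaps. They define a $\fg$-valued form $\delta$, which is a multiple of $\rd\ov z$ and depends holomorphically on $s$. By Cauchy's estimates, $\delta$ and all its derivatives are negligible, so it extends smoothly over $z=0$.

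Since $\ov\p\delta=0$ and $\delta\wedge\delta=0$, the integrability theorem of Koszul and Malgrange (1958) gives a smooth $G$-valued map $\kappa$ near the origin such that $\kappa^{-1}\ov\p\kappa=-\delta$. At $s=0$ we have $\delta=0$, so $\kappa(z,0)$ is holomorphic. After multiplying on the left by its inverse, we have $\kappa(z,0)=1$. The map $\kappa$ is holomorphic in $s$, and $\p\kappa/\p\ov z$ is negligible. Its Taylor series along $z=0$ is therefore an element $k_B$ of $G(\cO_B[[z]])$.

The maps $k_j=\kappa h_j$ are holomorphic and asymptotic to $k_B$, and $k_{j+1}=k_j\tau_j$. So the equations $\Theta^{k_j}=\Theta_j$ define a single flat holomorphic form $\Theta$ for $z\neq0$. It has an asymptotic Laurent expansion in every direction, uniformly in $s$. Hence it is meromorphic, and it satisfies (\ref{Theta}).

Finally, write $k_B=k_B\vert_{z=0}\exp Y$, with $Y=O(z)$. By truncating $Y$, we obtain a holomorphic gauge transformation that is equal to $1$ at $s=0$ and agrees with $k_B$ to any given order. Applying it to $\Theta$ proves the last statement of the lemma.\hfill\rule{2mm}{2mm}

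\subsubsection*{Stokes data}

The maps
$$
y_j=k_ju_j\,\re^{-Q-q_s}w^{-\Lambda}
$$
are solutions of $\rd y+\Theta y=0$ in both $z$ and $s$, asymptotic to the formal solution. So their connection matrices $y_j^{-1}y_{j+1}$ do not depend on $s$. By Lemma \ref{pull}, every deformation satisfying Definition \ref{isodef} has sectorial solutions with the same property.

Conversely, suppose that a holomorphic family of systems has sectorial solutions $y_j$, uniformly asymptotic to $k\hat u\,\re^{-Q-q}w^{-\Lambda}$, with constant connection matrices and constant monodromy. Then $\omega=-\rd y_j\,y_j^{-1}$ is flat and single-valued. It has an asymptotic Laurent expansion in every direction, so it is meromorphic and satisfies (\ref{iso}). This is the argument of Jimbo, Miwa, and Ueno (1981), and it shows that Definition \ref{isodef} agrees with the classical one.

\section*{References}

\setlength{\parindent}{0in}
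\setlength{\parskip}{0.08in}

Babbitt, D. G., and Varadarajan, V. S. (1983). Formal reduction theory of meromorphic differential equations: a group theoretic view. {\em Pacific J. Math.}, {\bf 109}, 1--80.

Balser, W., Braaksma, B. L. J., Ramis, J.-P., and Sibuya, Y. (1991). Multisummability of formal power series solutions of linear ordinary differential equations. {\em Asymptotic Anal.}, {\bf 5}, 27--45.

Biswas, I., Heu, V., and Hurtubise, J. (2016). Isomonodromic deformations of irregular connections and stability of bundles. arXiv:1608.00780.

Boalch, P. (2002). $G$-bundles, isomonodromy, and quantum Weyl groups. {\em Int.\ Math.\ Res.\ Not.}, no.\ 22, 1129--66.

Boalch, P. (2014). Geometry and braiding of Stokes data; fission and wild character varieties. {\em Ann.\ Math.}, {\bf 179}, 301--65.

Boalch, P., and Yamakawa, D. (2015). Twisted wild character varieties. arXiv:1512.08091.

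Calsamiglia, G., Deroin, B., Heu, V., and Loray, F. (2019). The Riemann--Hilbert mapping for ${\mathfrak{sl}}_2$-systems over genus two curves. {\em Bull.\ Soc.\ Math.\ France}, {\bf 147}. arXiv:1602.02273.

Cotti, G., Dubrovin, B., and Guzzetti, D. (2019). Isomonodromy deformations at an irregular singularity with coalescing eigenvalues. {\em Duke Math.\ J.}, {\bf 168}, 967--1108.

Dou\c{c}ot, J., Rembado, G., and Yamakawa, D. (2025). Twisted local $G$-wild mapping class groups. arXiv:2504.01701.

Fernandez Herrero, A. (2020). Reduction theory for connections over the formal punctured disc. arXiv:2003.00008.

Hitchin, N. J. (1995a). Twistor spaces, Einstein metrics and isomonodromic deformations. {\em J.\ Diff.\ Geom.}, {\bf 42}, 30--112.

Hitchin, N. J. (1995b). Poncelet polygons and the Painlev\'e equations. In {\em Geometry and analysis, Bombay 1992}, 151--85. Tata Institute, Bombay.

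Hurtubise, J. (2008). On the geometry of isomonodromic deformations. arXiv:0804.0249.

Inaba, M. (2021). Moduli space of factorized ramified connections and generalized isomonodromic deformation. arXiv:2108.09667.

Jimbo, M., Miwa, T., and Ueno, K. (1981). Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. I. {\em Physica}, {\bf 2D}, 306--52.

Kodaira, K. (1962). A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds. {\em Ann.\ Math.}, {\bf 75}, 146--62.

Kodaira, K. (1963). On stability of compact submanifolds of complex manifolds. {\em Amer.\ J. Math.}, {\bf 85}, 79--94.

Koll\'ar, J. (2007). {\em Lectures on resolution of singularities}. Princeton University Press, Princeton.

Koll\'ar, J., Miyaoka, Y., and Mori, S. (1992). Rationally connected varieties. {\em J. Algebraic Geom.}, {\bf 1}, 429--48.

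Koszul, J.-L., and Malgrange, B. (1958). Sur certaines structures fibr\'ees complexes. {\em Arch.\ Math.}, {\bf 9}, 102--9.

Krichever, I. (2002). Isomonodromy equations on algebraic curves, canonical transformations and Whitham equations. {\em Mosc.\ Math.\ J.}, {\bf 2}, 717--52.

Malgrange, B. (1983). Sur les d\'eformations isomonodromiques. II. Singularit\'es irr\'eguli\`eres. In {\em Math\'ematique et physique}, Progr.\ Math., {\bf 37}, 427--38. Birkh\"auser, Boston.

Martinet, J., and Ramis, J.-P. (1991). Elementary acceleration and multisummability. I. {\em Ann.\ Inst.\ H. Poincar\'e Phys.\ Th\'eor.}, {\bf 54}, 331--401.

Sabbah, C. (2021). Integrable deformations and degenerations of some irregular singularities. {\em Publ.\ RIMS}, {\bf 57}. arXiv:1711.08514.

Serre, J.-P. (1958). Espaces fibr\'es alg\'ebriques. {\em S\'eminaire Chevalley}, {\bf 3}, expos\'e 1.

Steinberg, R. (1965). Regular elements of semisimple algebraic groups. {\em Publ.\ Math.\ IH\'ES}, {\bf 25}, 49--80.

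Woodhouse, N. M. J. (2001). The symplectic and twistor geometry of the general isomonodromic deformation problem. {\em J. Geom.\ Phys.}, {\bf 39}, 97--128. arXiv:nlin/0007024.

Woodhouse, N. M. J. (2003). Two twistor descriptions of the isomonodromy problem. arXiv:nlin/0312060.

\end{document}
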